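\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gr}{{\rm Gr}(2,4)}
\newcommand{\pen}{{\rm pen}}

\title{\bf Planar Graphs of Lines in 3-Space are Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
A planar graph prescribes incidences among lines in 3-space, and its dual is a massless Feynman graph. We show that the resulting geometry is universal. The number of $\FF_q$-points on any variety over $\ZZ$ is a linear combination, with coefficients rational in $q$, of the numbers of points on planar incidence varieties. Every rational top form on every variety over the field of kinematic invariants is an iterated residue of a planar dual conformal integrand. Hence every algebraic function is a composite leading singularity, and every hypersurface defined over $\QQ$ lies in the Landau variety of a planar diagram. This happens already for six particles, and for four particles if conformal symmetry is not required.
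\end{abstract}

\section{Introduction}
\label{sec1}

Two lines $A$ and $B$ in $\PP^3$ meet precisely when the $4\times 4$ determinant $\langle AB\rangle$, formed by two points on each, is zero. A graph $G$ with $\ell$ vertices thus defines the {\em incidence variety}
$$ V_G \,\,=\,\, \bigl\{ (L_1,\ldots,L_\ell)\in\Gr^\ell \,:\, \langle L_iL_j\rangle=0 \ \hbox{ for all } ij\in G \bigr\}. $$
Hollering, Mazzucchelli, Parisi and Sturmfels \cite{HMPS1} found the dimension of $V_G$, and they decided when it is irreducible or a complete intersection. Their motivation is Landau analysis. In momentum twistors \cite{Hodges}, the determinants $\langle L_iL_j\rangle$ are the propagators of a massless Feynman integral. One wants to know where such integrals are singular, and which functions they evaluate to. The graphs that occur in this setting are planar.

There is much evidence that planar graphs are special. The leading singularities of planar $\mathcal N=4$ super Yang-Mills theory come from positroids, and there are finitely many of these for each number $n$ of particles \cite{ABCGPT}. Known amplitudes are singular where cluster variables vanish \cite{GGSVV}. The article \cite{HMPS2} traces both facts to the irreducible components of $V_G$. Prlina, Spradlin and Stanojevic \cite{PSS} argued that, for each $n$, a single graph carries all first-type Landau singularities of all massless planar graphs. For $n=6$ they obtained the known hexagon alphabet. Later it was found that the reduction used in \cite{PSS} fails on some branches, and that two graphs with $n=7$ have singularities which are not cluster variables \cite{LSVY}. Beyond polylogarithms, Calabi-Yau varieties have been found in planar graphs whose number of legs grows with the loop order \cite{BHMHW}.

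We prove that everything occurs, with a fixed small number of legs. Our constructions take place where components of $V_G$ intersect. The smallest case shows the mechanism.

\begin{example}[Three lines] \label{ex:three}
The variety $V_{K_3}$ has two components, which consist of concurrent and of coplanar triples. They meet in the triples that lie in a {\em pencil}. Take three distinct pairwise incident lines over $\FF_q$. The number of lines that meet all three is $2q^2+q+1$ if they lie in a pencil, and it is $q^2+q+1$ otherwise. So, the planar graph $K_4$ detects pencils. The lines through a point form a projective plane whose lines are pencils, and so do the lines in a plane. Planar graphs thus have access to plane projective geometry.
\end{example}

The paper is organized as follows. In Section \ref{sec2} we count points over finite fields. Theorem \ref{thm:planarize} expresses $\#V_G(\FF_q)$, for any graph $G$, in terms of planar graphs. Theorem \ref{thm:count} does the same for any scheme of finite type over $\ZZ$. This is a planar counterpart, for incidence varieties, to the theorem of Belkale and Brosnan \cite{BB} on graph hypersurfaces.

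Section \ref{sec3} introduces planar integrands and their cuts. Our main result is Theorem \ref{thm:main}. It says that every rational top form is such a cut. The proof has three steps. In Section \ref{sec4} we trade lines for the vertices of a moving polygon. In Section \ref{sec5} we exchange two adjacent vertices of that polygon by taking $21$ residues. This removes the planarity constraint. In Section \ref{sec6} we finish with the constructions of von Staudt, as in Mn\"ev's theorem \cite{Mnev}. Theorem \ref{thm:momentum} extends the result to momentum space and to four particles.

Section \ref{sec7} draws the consequences for integrals. Every algebraic function, and every period of a holomorphic top form, is a planar integral over a compact cycle. Every hypersurface over $\QQ$ is a branch locus of such an integral (Corollary \ref{cor:landau}). These statements concern integrals over suitable cycles. We make no claim about the physical contour.

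\section{Counting Points}
\label{sec2}

In this section all lines are defined over $\FF_q$, and all identities hold for every prime power $q$. Coefficients are taken in the ring $\Lambda$ obtained from $\QQ[q]$ by inverting $q(q^3-1)(q^4-1)$. We write $[P]$ for the truth value of a statement $P$. The notation $A\sim B$ means that the lines $A$ and $B$ are distinct and meet. The function $\pen$ is $1$ if its arguments lie in a common pencil, and it is $0$ otherwise.

A {\em network} is a graph drawn in a disk without crossings, with some vertices (the {\em terminals}) on the boundary circle, and with each edge marked ``meet'' or ``equal''. Given lines at the terminals, we count the assignments of lines to the other vertices that obey all edges. A {\em planar function} is a $\Lambda$-linear combination of such counts. Its arguments are listed in cyclic order. Gluing planar functions into the faces of a network gives a planar function. For instance, $[A\sim B]$ is planar. Example \ref{ex:three} shows that $\pen(A,B,C)$ is planar.

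We call a function $f(A,B,C)$ {\em transparent} if $f(A,B,C)\,[B=D]$ is a planar function of $(A,B,C,D)$. By stacking networks we see that the transparent functions form a $\Lambda$-algebra. It contains the planar functions of $(A,B)$ and those of $(B,C)$.

\begin{lemma} \label{lem:pencil}
The function $c=[A\sim B\sim C\sim D\sim A]\,\pen(A,B,C,D)$ is planar, and the function $\kappa(A,B,C)=[A\sim B\sim C]\,\pen(A,B,C)$ is transparent.
\end{lemma}

\begin{proof}
If $A\neq C$ then $\pen(A,B,C,D)=\pen(A,B,C)\,\pen(A,C,D)$. Hence $c\,[A\neq C]$ is planar, and so is $c\,[B\neq D]$. Next place a line $E$ in the center of the $4$-cycle. Require that $E$ differs from all four terminals, and that each of the four triangles lies in a pencil. Then all five lines lie in one pencil. Counting the choices for $E$ gives the planar function $c\,(q-3+[A=C]+[B=D])$. The sum of our three functions is $(q-1)\,c$. Thus $c$ is planar, and so is $c-c\,[B\neq D]=\kappa(A,B,C)\,[B=D]$.
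\end{proof}

\begin{lemma} \label{lem:adjacent}
The function $[A=C]\,[B=D]\,[A\sim B]$ is planar.
\end{lemma}

\begin{proof}
We build a network from the boundary inwards, keeping track of the cyclic word of lines that face the unused part of the disk. A transparent function can be imposed on three consecutive letters without changing that word. We use the words
$$ ABCD \,\to\, A\,R\,B\,R'\,C\,D \,\to\, A\,R\,S\,B\,S'\,R'\,C\,D \,\to\, R\,S\,B\,S'\,R'\,D \,\to\, S\,B\,S'\,D. $$
In the first word we impose $\kappa$ on all four consecutive triples. This gives the factor $c$. When inserting $R$ we require that it meets $A$ and $B$ and that $\pen(A,R,B)=0$. We impose $\kappa(R,B,R')$ in the second word, $\kappa(A,R,S)\,\kappa(S',R',C)$ in the third, $\kappa(R',D,R)$ in the fourth, and $\kappa(D,S,B)$ in the fifth. Finally we require $S=S'$.

Suppose $c=1$. There are $2q^2$ choices for $R$. Each spans a projective plane with the given pencil, and $R'$ and $S$ lie in that plane. We now speak of its points and lines.

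If $B\neq D$ then $R'$ is on the lines $RB$ and $RD$, so $R'=R$. Moreover $S$ is on the line $BD$, which forces $A=S=C$. This gives $[A=C]$ solutions. Let $B=D$. There are $q-1$ choices for $R'\neq R$, and each determines $S=AR\cap CR'$. If $R'=R$ then we need $A=C$, and there are $q$ choices for $S$. Hence our planar function equals
$$ 2q^2\,c\,\bigl(\,[A=C]+(q-1)[B=D]+(q-1)[A=C][B=D]\,\bigr). $$
The first two summands are planar by Lemma \ref{lem:pencil}. So is the third.
\end{proof}

\begin{theorem}[Planarization] \label{thm:planarize}
The crossing $[A=C]\,[B=D]$ is a planar function. For every graph $G$ there are planar graphs $H_i$ and $\lambda_i\in\Lambda$ such that
$$ \#V_G(\FF_q)\,\,=\,\,\sum_i\lambda_i(q)\cdot\#V_{H_i}(\FF_q)\qquad\hbox{for all $q$}. $$
\end{theorem}

\begin{proof}
We must show that $[A=C]$ is transparent. The part where $A=B$ is clear, and the part where $A\sim B$ is Lemma \ref{lem:adjacent}. Let $t(A,B,C)$ be the number of lines $T\sim B$ that meet $A$ and $C$. This is transparent, because $T$ can cross $B$ by Lemma \ref{lem:adjacent}. Suppose that $A$ and $C$ are skew to $B$. The lines that meet $A$ and $B$ form a split quadric surface with $(q+1)^2$ points. If $C\neq A$ then those meeting $C$ form a plane section, with $q+1$ or $2q+1$ points. Hence
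$$ [A=C]\,\,=\,\,\frac{(t-q-1)(t-2q-1)}{q^3(q+1)} . $$
This proves the first claim. Now draw $G$ in the plane with double crossings only. Subdivide each edge into one ``meet'' edge and several ``equal'' edges, so that only the latter cross. Replace each crossing by its planar expression. Contracting all ``equal'' edges preserves planarity, and it yields the graphs $H_i$.
\end{proof}

\begin{theorem}[Point counts] \label{thm:count}
Let $X$ be a scheme of finite type over $\ZZ$. Then $\#X(\FF_q)$ is a $\Lambda$-linear combination of the functions $\#V_H(\FF_q)$, where $H$ runs over planar graphs.
\end{theorem}

\begin{proof}
We may assume that $X$ is affine, with coordinates $x_0=0,\,x_1=1,\,x_2,\ldots,x_r$ and equations of the forms $x_i+x_j=x_k$ and $x_ix_j=x_k$. In $\PP^2$ we fix the frame $e_1=(1{:}0{:}0)$, $e_2=(0{:}1{:}0)$, $P_{00}=(0{:}0{:}1)$, $P_{11}=(1{:}1{:}1)$. Let $P_{ii}$ be on the line $P_{00}P_{11}$ and not on $e_1e_2$. Let $P_{ij}$ be on the lines $e_2P_{ii}$ and $e_1P_{jj}$. This means that $P_{ij}=(x_i:x_j:1)$ for some $x_2,\ldots,x_r$. Put $e_3=P_{01}P_{10}\cap e_1e_2$. Then $x_i+x_j=x_k$ says that $P_{ij},P_{k0},e_3$ are collinear, and $x_ix_j=x_k$ says that $P_{00},P_{1j},P_{ik}$ are collinear.

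Replace these points by pairwise incident lines in $\PP^3$, and let the frame vary. Express each collinearity or non-collinearity by $\pen$. The number of solutions is a $\Lambda$-linear combination of functions $\#V_G(\FF_q)$. Each solution lies in exactly one of the $2(q^3+q^2+q+1)$ planes of Example \ref{ex:three}. Hence that number is $2(q^3+q^2+q+1)\cdot\#{\rm PGL}_3(\FF_q)\cdot\#X(\FF_q)$. The prefactor is a unit in $\Lambda$, and Theorem \ref{thm:planarize} completes the proof.
\end{proof}

\begin{remark}
The last argument follows \cite{BB}. For graph hypersurfaces, a planar graph with a non-polynomial count appears in \cite{BS}. Crossover gadgets are classical in complexity theory \cite{Lich}. For fixed $q$, planar functions are the intertwiners of a quantum automorphism group \cite{MR}. The strategy of first crossing adjacent vertices is borrowed from that subject \cite{Schmidt}.
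\end{remark}

\section{Integrands and Cuts}
\label{sec3}

We now pass from sums to integrals. The kinematics of $n$ massless particles, up to dual conformal symmetry, is given by points $Z_1,\ldots,Z_n\in\PP^3$ modulo ${\rm PGL}(4)$. Let $n\geq5$. We take $Z_1,\ldots,Z_4$ to be the coordinate points, $Z_5=(1{:}1{:}1{:}1)$, and $Z_i=(z_{i1}:z_{i2}:z_{i3}:1)$ for $i\geq 6$. The field of kinematic invariants is $K=\QQ(z)$. Varieties are defined and irreducible over $K$, and differential forms are relative to $K$. We write $ab$ for the line through two points. From now on, the {\em bracket} $[abcd]$ is the determinant of four points.

A {\em planar diagram} is a simple graph $G$ that triangulates an $n$-gon, with $\ell$ interior vertices, each of degree at least four. The boundary vertices carry the external lines $M_i=Z_iZ_{i+1}$. The interior vertices carry unknown lines $L_1,\ldots,L_\ell$. The dual of $G$ is a trivalent planar Feynman graph with $n$ massless legs and $\ell$ loops. A {\em planar integrand} is a rational top form
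\begin{equation} \label{eq:integrand}
\Omega\,\,=\,\,\frac{N(L_1,\ldots,L_\ell)}{\prod_{AB\in G}\langle AB\rangle}\,\,d\mu(L_1)\cdots d\mu(L_\ell)
\end{equation}
on $\Gr^\ell$. The product runs over all edges with an interior endpoint. The measure $d\mu$ is the ${\rm SL}(4)$-invariant $4$-form of degree four in Pl\"ucker coordinates. The numerator $N$ is a polynomial over $K$, homogeneous of degree ${\rm deg}_G(L_i)-4$ in $L_i$. These are the dual conformal integrands with simple propagators.

Consider a pair $(S,\omega)$, where $S$ is a variety and $\omega$ is a rational top form on $S$. We identify birationally equivalent pairs. Let $E$ be a prime divisor on a normal model of $S$, along which $\omega$ has at most a simple pole. Then we can pass to the Poincar\'e residue $(E,{\rm Res}_E\,\omega)$. A {\em cut} of $(S,\omega)$ is a pair obtained by finitely many such steps. The divisors need not be given by propagators, because a residue can have new poles. Physicists then speak of {\em composite} residues \cite{ABCT}. A cut of dimension zero is an element in a finite extension of $K$. It is called a (composite) {\em leading singularity}.

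\begin{theorem}[Universality] \label{thm:main}
Fix $n\geq5$. Let $S$ be any variety over $K$ and let $\eta$ be any nonzero rational top form on $S$. Then $(S,\eta)$ is a cut of a planar integrand with $n$ legs.
\end{theorem}

We start with two local computations. The first concerns ordinary residues.

\begin{example}[Transversality] \label{ex:tangent}
The tangent space of $\Gr$ at $L$ is ${\rm Hom}(L,K^4/L)$. Let $A=uv$ with $u\in L$ and $v\notin L$. The differential of $\langle LA\rangle$ vanishes on the maps that send $u$ into the span of $v$. After identifying the plane $K^4/L$ with its dual, this differential is a nonzero multiple of $u\otimes v\in L\otimes(K^4/L)$. For instance, the line $L=bc$ meets $ab,\,by,\,yc,\,cd$. The four differentials are $b\otimes a$, $b\otimes y$, $c\otimes y$, $c\otimes d$. They are independent when $[abyc][bycd]\neq0$.
\end{example}

The second is the well-known soft residue. It produces the pole $\langle AC\rangle$ without an edge~$AC$.

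\begin{lemma}[Doubling] \label{lem:soft}
Let $A=ab$, $B=bc$, $C=cd$ with $[abcd]\neq0$. Let $f(L)$ be homogeneous of degree $-1$ and regular at $L=B$. Then four residues take the form
$$ \frac{f(L)\,d\mu(L)}{\langle LA\rangle\langle LB\rangle\langle LC\rangle} $$
to the point $L=B$, with the value $\pm f(B)/\langle AC\rangle$.
\end{lemma}

\begin{proof}
Let $L$ be spanned by $b+x_{11}a+x_{12}d$ and $c+x_{21}a+x_{22}d$. Up to sign, our form is
$$ \frac{f(L)}{[abcd]}\cdot\frac{dx_{11}\,dx_{12}\,dx_{21}\,dx_{22}}{x_{12}\,x_{21}\,(x_{11}x_{22}-x_{12}x_{21})}. $$
Take the residues at $x_{12}=0$, $x_{21}=0$, $x_{11}=0$ and $x_{22}=0$, in this order.
\end{proof}

\section{Moving Polygons}
\label{sec4}

A {\em history} is a finite sequence of cyclic words, each of length at least four, which starts with $Z_1Z_2\cdots Z_n$. Each word arises from the previous one by deleting a letter, or by inserting a letter that was not used before. The $p$ inserted letters stand for unknown points in $\PP^3$. A {\em window} is the bracket of four consecutive letters in one of the words. Let $Y\subset(\PP^3)^p$ be the affine open set on which all windows are nonzero.

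\begin{proposition} \label{prop:polygon}
For every history and every regular top form $\theta$ on $Y$, the pair $(Y,\theta)$ is a cut of a planar integrand.
\end{proposition}

\begin{proof}
We build a plane graph $G_0$ from the boundary inwards. Each word corresponds to a cycle in $G_0$, called its {\em front}. The front has one vertex $bc$ for each pair of consecutive letters. The first front is $M_1,\ldots,M_n$. The two kinds of steps are drawn inside the current front.
\begin{itemize}
\item For an insertion $abcd\to abycd$, we add a vertex $by$ adjacent to $ab$ and $bc$, and then a vertex $yc$ adjacent to $by$, $bc$ and $cd$.
\item For a deletion $abycd\to abcd$, we add a vertex $bc$ adjacent to $ab$, $by$, $yc$ and $cd$.
\end{itemize}
Suppose $G_0$ has $\ell_0$ interior vertices. Their labels define a morphism $\varphi:Y\to\Gr^{\ell_0}$. Let $W$ be the product of all $\langle AC\rangle$, where $A,B,C$ runs over consecutive triples on all fronts. The factors of $W$ pull back to the windows. Since $W$ involves every interior vertex, the open set $\{W\neq0\}$ is affine.

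We claim that $\varphi$ is a closed embedding into $\{W\neq0\}$. Consider the closed subset where consecutive lines on every front meet. These lines are distinct, since $A=B$ would give $\langle AC\rangle=0$. So their intersection points are regular functions. Require that intersection points which belong to the same letter agree, and that they equal $Z_i$ for the letter $Z_i$. The two points on a line $B$ are distinct, again because $\langle AC\rangle\neq0$. Hence these closed conditions define $\varphi(Y)$, and the intersection points give the inverse morphism.

There are $4\ell_0-3p$ propagators in $G_0$. They vanish on $\varphi(Y)$, and their differentials are independent at every point of $\varphi(Y)$. We check this for one new vertex at a time. The deletion step is Example \ref{ex:tangent}. In an insertion step, the differentials at $by$ are $b\otimes a$ and $b\otimes c$. Those at $yc$ are $y\otimes b$, $c\otimes b$ and $c\otimes d$. They are independent because $[abyc]$ and $[bycd]$ are windows. Consequently the iterated residue $\rho$ of $\prod d\mu/\prod_{AB\in G_0}\langle AB\rangle$ along $\varphi(Y)$ has neither zeros nor poles. It is homogeneous of degree $4-{\rm deg}_{G_0}(L)$ in each line $L$. The quotient $\theta/\rho$ is a section of a line bundle on the closed subvariety $\varphi(Y)$, so it extends to the affine set $\{W\neq0\}$. Therefore
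\begin{equation} \label{eq:N0}
\theta\,=\,N_0\,\rho/W^k\qquad\hbox{for some multihomogeneous polynomial $N_0$ and some $k\geq1$.}
\end{equation}

It remains to produce the denominator $W^k$. To {\em double} a vertex $B$ on a front, with neighbors $A$ and $C$, we add a vertex adjacent to $A,B,C$. It replaces $B$ on the front. We now repeat the construction of $G_0$, but we walk around each front $k$ times and double every vertex on the way. At the very end, we triangulate the last front by the diagonals from the newest vertex. Let $W'$ be the product of the propagators of these diagonals. It is not identically zero on $Y$. The resulting graph $G$ is a simple triangulation. Each interior vertex has at least three edges when its step is completed. It gets another one when it leaves the front, when a neighbor is doubled, or from a diagonal. So $G$ is a planar diagram.

We take residues of $\prod d\mu/\prod_{AB\in G}\langle AB\rangle$ at the vertices in the order of their creation. Later lines are still unconstrained, so their propagators do not interfere. At a vertex from $G_0$ we take the transversal residues above. At a doubling we apply Lemma \ref{lem:soft}, which identifies the new line with $B$. The outcome is $\pm\rho/(W^kW')$.

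By homogeneity, the degree of $N_0W'$ in an interior line of $G_0$ is the sum of the numbers ${\rm deg}_G(L)-4\geq0$ over all copies $L$ of that line. In each monomial of $N_0W'$ we distribute the Pl\"ucker coordinates among the copies according to these numbers. For each copy of an external line $M_i$, we multiply by the required power of a coordinate that is nonzero at $M_i$. After scaling by an element of $K$, this is a numerator $N$ for which (\ref{eq:integrand}) has the cut (\ref{eq:N0}).
\end{proof}

\section{Exchanging Two Points}
\label{sec5}

Proposition \ref{prop:polygon} allows poles only at brackets of consecutive points. We now remove this restriction. Let $U_m\subset(\PP^3)^m$ be the affine open set of points $y_1,\ldots,y_m$ such that no four of $Z_1,\ldots,Z_n,y_1,\ldots,y_m$ are coplanar.

\begin{theorem} \label{thm:swap}
Let $n+m\geq10$. There is a history such that every regular top form on $U_m$ is a cut of a regular top form on $Y$.
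\end{theorem}

We need some bookkeeping for poles. Fix a smooth point on a variety $S$, and a set $\mathcal A$ of nonzero elements in its local ring. An element is {\em allowed} if it divides a product of elements of $\mathcal A$. A top form is {\em allowed} if it becomes regular at the point after multiplication by an allowed element.

\begin{lemma} \label{lem:allowed}
Let $f$ be allowed, and suppose that $f=0$ is a reduced equation for a smooth hypersurface $S'$ through the given point. Equip $S'$ with the set $\mathcal A'$ of all nonzero restrictions of allowed elements. Then every allowed form on $S'$ is the residue of an allowed form on $S$.
\end{lemma}

\begin{proof}
The given form equals $(\alpha/g)|_{S'}$, where $\alpha$ is a regular form on $S$ and $g$ is allowed with $g|_{S'}\neq0$. It is the residue of $(df/f)\wedge\alpha/g$.
\end{proof}

Note that a window which factors as $fg$ can be used twice, first for $f$ and then for $g$.

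\begin{proof}[Proof of Theorem \ref{thm:swap}]
The history begins by inserting $y_1,\ldots,y_m$. It continues with a sequence of {\em exchanges}. An exchange acts on ten consecutive letters $\,u_3\,u_2\,u\,r\,a\,b\,v\,v_2\,v_3\,v_4$. It uses seven new letters $x,w,c,r',s,b',a'$, and it passes through the following words. We show only the part between $u_2$ and $v_2$.
$$ \begin{array}{clcclccl}
{\rm (i)} & u\,x\,r\,a\,b\,v\,w & & {\rm (iv)} & u\,x\,r\,s\,b\,r'\,c\,v\,w & & {\rm (vii)} & u\,r\,b'\,r'\,a'\,c\,v\,w \\
{\rm (ii)} & u\,x\,r\,a\,b\,c\,v\,w & & {\rm (v)} & u\,x\,r\,b'\,s\,b\,r'\,c\,v\,w & & {\rm (viii)} & u\,r\,b'\,a'\,c\,v\,w \\
{\rm (iii)} & u\,x\,r\,b\,r'\,c\,v\,w & & {\rm (vi)} & u\,r\,b'\,s\,r'\,a'\,c\,v\,w & & {\rm (ix)} & u\,r\,b'\,a'\,v
\end{array} $$
Each word is reached from the previous one by deletions and insertions. When the ten given points are in general position, we assign to the new letters the values
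\begin{equation} \label{eq:values}
x=ra\cap uu_2u_3,\qquad w=v_2v_3\cap abv,\qquad r'=r,\qquad s=a'=a,\qquad c=b'=b.
\end{equation}
With these values, the net effect is the transposition of $a$ and $b$. We choose the exchanges so that any four of the $n+m$ points become consecutive, in any order, at some time between exchanges. The values (\ref{eq:values}) define an embedding $\iota:U_m\to(\PP^3)^p$.

Let $Y'\supseteq Y$ be the complement of those windows which vanish nowhere on $\iota(U_m)$. For each exchange, general position implies that these include
$$ [u_2\,u\,x\,r],\qquad [b\,v\,w\,v_2],\qquad [r'c\,v\,w],\qquad [u\,r\,b's],\qquad [r\,b'a'v]. $$
Here we use that $x\neq r$, that $w\neq v_2$, and that $w$ is not on the line $bv$. So every inserted letter occurs in such a window, and $Y'$ is affine. Every bracket of the $n+m$ points is the restriction of such a window. Hence $\iota(U_m)$ is closed in $Y'$.

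Fix a closed point $P$ of $\iota(U_m)$, and let $\mathcal A$ consist of local equations at $P$ for all windows. We shall descend from $(\PP^3)^p$ to $\iota(U_m)$ by steps as in Lemma \ref{lem:allowed}. We treat the exchanges in chronological order. When an exchange has its turn, its ten given letters have been identified with ten distinct ones among the $n+m$ points. Its seven new letters are still free. Lift $r,a,b,v$ locally to a basis of vectors, and write
$$ \begin{array}{lll}
x=a+x_1r+x_2b+x_3v, \quad & s=a+s_1r+s_2b+s_3v, \quad & c=b+c_1a+c_2r+c_3v, \\
r'=r+r_1b+r_2a+r_3v, \quad & b'=b+b_1s+b_2r+b_3v, \quad & a'=s+a_1r'+a_2b+a_3v.
\end{array} $$
The $18$ coefficients are local coordinates for these six points. On $\iota(U_m)$ they all vanish, except that $x_1$ equals $\xi=-[u_3u_2u\,a]/[u_3u_2u\,r]$. We go through Table \ref{table:swap} from top to bottom. The third column shows the value of the window, up to a unit at $P$, on the subvariety defined by the previous rows.

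\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Window & Word & Value & Set to zero \\
\hline\hline
$[x\,r\,a\,b]$ & (i) & $x_3$ & $x_3$ \\
$[u\,x\,r\,a]$ & (i) & $x_2$ & $x_2$ \\
$[u_3\,u_2\,u\,x]$ & (i) & $x_1-\xi$ & $x_1-\xi$ \\
$[x\,r\,s\,b]$ & (iv) & $s_3$ & $s_3$ \\
$[u\,x\,r\,s]$ & (iv) & $s_2$ & $s_2$ \\
$[r\,b's\,b]$ & (v) & $b_3$ & $b_3$ \\
$[b's\,b\,r']$ & (v) & $b_2\,r_3$ & $b_2,\ r_3$ \\
$[r\,b\,r'c]$ & (iii) & $r_2\,c_3$ & $r_2$ \\
$[b's\,r'a']$ & (vi) & $a_3$ & $a_3$ \\
$[s\,r'a'c]$ & (vi) & $a_2\,c_3$ & $a_2,\ c_3$ \\
$[a\,b\,c\,v]$ & (ii) & $c_2$ & $c_2$ \\
$[b\,c\,v\,w]$ & (ii) & $c_1\,[a\,b\,v\,w]$ & $c_1,\ [a\,b\,v\,w]$ \\
$[v\,w\,v_2\,v_3]$ & (i) & $[v\,w\,v_2\,v_3]$ & $[v\,w\,v_2\,v_3]$ \\
$[w\,v_2\,v_3\,v_4]$ & (i) & $[w\,v_2\,v_3\,v_4]$ & $[w\,v_2\,v_3\,v_4]$ \\
$[a'c\,v\,w]$ & (vi) & $a_1+s_1$ & $a_1+s_1$ \\
$[b'a'c\,v]$ & (viii) & $b_1\,s_1$ & $s_1$ \\
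$[u\,r\,b'r']$ & (vii) & $b_1\,r_1$ & $r_1,\ b_1$ \\
\hline
\end{tabular}
\caption{The $21$ residues that exchange the points $a$ and $b$.}
\label{table:swap}
\end{table}

Each entry follows from the multilinearity of the determinant. The suppressed units are brackets of the given points, except in the row for $[a'c\,v\,w]$. There we also use that $b,v,w$ span the plane $abv$. The three conditions on $w$ are independent, because the planes $vv_2v_3$ and $v_2v_3v_4$ meet in the line $v_2v_3$, which is not in the plane $abv$. The last two rows come from
$$ [b'a'c\,v]=[\,b_1s,\,a_1r',\,b,\,v\,]=b_1a_1\,[a\,r\,b\,v],\qquad
[u\,r\,b'r']=[\,u,\,r,\,b_1a,\,r_1b\,]=b_1r_1\,[u\,r\,a\,b]. $$
Thus each function in the last column is allowed when it is used. These $21$ functions are part of a local coordinate system at $P$, and their vanishing is equivalent to (\ref{eq:values}).

We have constructed a chain of subvarieties from $(\PP^3)^p$ to $\iota(U_m)$. The chain does not depend on $P$. Consider the regular top forms on $Y$ that have at most a simple pole at each step of this chain. Their cuts form a vector space $\mathcal M$ of rational forms on $U_m$. Regular functions on $U_m$ extend to $Y'$, so $\mathcal M$ is a module over the coordinate ring of $U_m$.

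Let $\theta$ be a regular top form on $U_m$. By Lemma \ref{lem:allowed}, it is the cut of a form $\omega$ that is allowed at $P$. Since $Y'$ is affine, there is a regular function $h$ on $Y'$ with $h(P)\neq0$ such that $h\omega$ has poles only along windows. Then $h\theta\in\mathcal M$. Hence the ideal $\{h:h\theta\in\mathcal M\}$ lies in no maximal ideal, and we conclude that $\theta\in\mathcal M$.
\end{proof}

\section{Universality}
\label{sec6}

All brackets are now available as poles. The rest is classical projective geometry. Start from a set of points in $\PP^3$ that contains the frame $Z_1,\ldots,Z_5$. A {\em construction step} adds the intersection point of three independent planes, each spanned by three earlier points. This includes intersecting a line with a plane, and intersecting two coplanar lines, since the frame supplies auxiliary points.

Given a point $(x_1:x_2:x_3:1)$, we join it to two of $Z_1,Z_2,Z_3$ and intersect with the line $Z_4Z_5$. This gives $(x_i:x_i:x_i:1)$. Joining that point to $Z_2Z_3$ and intersecting with $Z_1Z_4$ gives $(x_i:0:0:1)$. Von Staudt's constructions \cite[Chapter VI]{VY} carry out the four arithmetic operations on the line $Z_1Z_4$. Hence we can construct $(f:0:0:1)$ for every $f$ in the field generated over $\QQ$ by the coordinates of the given points.

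\begin{proof}[Proof of Theorem \ref{thm:main}]
The variety $S$ is birational to a hypersurface in affine space, and $\eta$ is the residue of a rational form with a simple pole along that hypersurface. We may add further variables $t_i$ with factors $dt_i/t_i$. So it suffices to realize a form $f\,dt_1\cdots dt_{3e}$, where $n+e\geq10$ and $f\in K(t)=\QQ(z,t)$.

Regard the $t_i$ as the affine coordinates of points $y_1,\ldots,y_e$. Choose construction steps $y_{e+1},\ldots,y_m$ over the field $K(t)$ that end with $y_m=(f:0:0:1)$. For each $j>e$, let $\pi_1,\pi_2,\pi_3$ be the planes that define $y_j$. Let $\pi_0$ be a coordinate plane that does not contain the constructed point. We now let all $y_j$ vary freely, and we set
$$ \omega_j\,\,=\,\,\frac{\det(\pi_0,\pi_1,\pi_2,\pi_3)\,\,\langle y_j\,d^3y_j\rangle}{\pi_0(y_j)\,\pi_1(y_j)\,\pi_2(y_j)\,\pi_3(y_j)}, $$
where $\langle y\,d^3y\rangle$ is the standard $3$-form of degree four on $\PP^3$. The factors in the denominator are brackets. For fixed earlier points, $\omega_j$ is the wedge of the three forms $d\log(\pi_i/\pi_0)$, up to sign. Its residue at the constructed point is $\pm1$. The form
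\begin{equation} \label{eq:staudt}
\theta\,\,=\,\,\frac{[y_mZ_2Z_3Z_4]}{[Z_1Z_2Z_3\,y_m]}\,\,dt_1\cdots dt_{3e}\wedge\omega_{e+1}\wedge\cdots\wedge\omega_m
\end{equation}
is regular on $U_m$. Taking three residues for each of $y_{e+1},\ldots,y_m$ in turn, we obtain the cut $\pm f\,dt_1\cdots dt_{3e}$. By Theorem \ref{thm:swap} and Proposition \ref{prop:polygon}, $\theta$ is a cut of a planar integrand.
\end{proof}

Feynman integrals without conformal symmetry depend also on a line $I$ at infinity. For $n\geq4$ we keep $Z_1,\ldots,Z_4$, and we take $I$ to be spanned by $(1{:}1{:}1{:}0)$ and $(0{:}1{:}z_0{:}1)$. The points $Z_i$ with $i\geq5$ have unknown affine coordinates, and $K=\QQ(z)$ is generated by all these unknowns. For $n=4$, the only parameter $z_0$ is a linear function of the ratio $s/t$ of Mandelstam invariants. A {\em momentum space integrand} is a form (\ref{eq:integrand}) whose denominator may also contain powers of the $\langle L_iI\rangle$, with the degrees of $N$ raised accordingly. In terms of loop momenta, this means that the numerator is an arbitrary polynomial.

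\begin{theorem} \label{thm:momentum}
Fix $n\geq4$. Every nonzero rational top form on a variety over $K$ is a cut of a planar momentum space integrand with $n$ massless legs.
\end{theorem}

\begin{proof}
Sections \ref{sec4} and \ref{sec5} use only that $n\geq4$ and that the $Z_i$ are in general position. We begin the construction with two extra steps. The planes spanned by $I$ and $Z_1$, and by $I$ and $Z_2$, meet $Z_1Z_2Z_3$ in $y=(1{:}1{:}1{:}0)$. They meet $Z_2Z_3Z_4$ in $y'=(0{:}1{:}z_0{:}1)$. The line $Z_4\,y$ meets the plane $Z_1Z_3\,y'$ in $(1{:}1{:}1{:}1)$. We now have a frame, and we proceed as before.

The form (\ref{eq:staudt}) acquires four new poles $\langle LI\rangle$, where $L$ joins $Z_1$ or $Z_2$ to $y$ or $y'$. It is the product of a regular form on $U_m$ and the four functions $\langle LM_3\rangle/\langle LI\rangle$. Any two points are adjacent at some time in our history. So each of the four lines $L$ is the value of an interior vertex of $G$. Multiply the integrand for the regular form by the four functions of these vertices. They are regular along all cuts down to $U_m$, so the cut is multiplied by them as well.
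\end{proof}

\section{Back to Physics}
\label{sec7}

We now let the parameters $z$ take complex values. Everything below holds in both settings, that of Theorem \ref{thm:main} and that of Theorem \ref{thm:momentum}. Let $X_z\subset\Gr^\ell$ be the complement of the propagator divisors, and of the divisors at infinity in the second setting. As in \cite{HMPS2}, we consider the integrals $\int_\Gamma\Omega$ over $4\ell$-cycles $\Gamma$ in $X_z$. We take $\Gamma$ to be compact, so no regularization is needed. Each such {\em planar integral} is a germ of a holomorphic function of $z$.

Suppose $(S,\eta)$ is a cut of $\Omega$, of dimension $d$. Then there is a dense open set $S^0\subseteq S$ with the following property. For general $z$, and for every $d$-cycle $\gamma$ in $S^0_z$, there is a cycle $\Gamma$ with
\begin{equation} \label{eq:leray}
\int_\Gamma\Omega\,\,=\,\,(2\pi i)^{4\ell-d}\int_\gamma\eta .
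\end{equation}
This is Leray's residue formula \cite{Pham}, applied once for each residue. At each step we shrink the divisor, so that it is smooth and its punctured tubular neighborhood lies in the open set from the previous step. The tubes vary continuously with $z$, so (\ref{eq:leray}) is an identity of germs. The case $d=0$ reads as follows.

\begin{corollary} \label{cor:algebraic}
Every function $f(z)$ that is algebraic over $\QQ(z)$ is a leading singularity of a planar integrand. Locally, $(2\pi i)^{4\ell}f$ is the integral of that integrand over a torus.
\end{corollary}

The {\em Landau variety} of a diagram is the smallest closed algebraic set of parameters $z$ outside of which the spaces $X_z$ form a locally trivial fibration; cf.~\cite{Pham}.

\begin{corollary} \label{cor:landau}
Let $\Delta\in\QQ[z]$ be any irreducible polynomial. There is a planar integral, with numerator polynomial in $z$, whose analytic continuation branches along $\{\Delta=0\}$. This hypersurface lies in the Landau variety of a planar diagram.
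\end{corollary}

\begin{proof}
Apply Corollary \ref{cor:algebraic} to $\sqrt\Delta$, and clear the denominators in $N$. The integral becomes $g\sqrt\Delta$ for a nonzero polynomial $g$. By transporting the cycle, it can be continued along every path outside the Landau variety. It cannot be continued to a general point of $\{\Delta=0\}$.
\end{proof}

\begin{example}[Four and six particles]
For every algebraic number $\alpha$, some massless planar integral with four legs branches at $s/t=\alpha$. For $n=6$, every surface over $\QQ$ in the three-dimensional space of hexagons is a branch locus of a planar dual conformal integral. This includes surfaces that pass through the positive region. In particular, no finite alphabet, such as that in \cite{PSS}, covers all planar integrals with a given number of legs.
\end{example}

Cuts of positive dimension give transcendental functions. The next result applies to curves of any genus, to Calabi-Yau varieties of any dimension, and to varieties of general type.

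\begin{corollary} \label{cor:periods}
Let $S$ be a smooth projective variety of dimension $d\geq1$ over $K$, and let $\eta\neq0$ be a regular $d$-form on $S$. There is a planar integrand $\Omega$ such that, near a general $z$, every period $\int_\gamma\eta$ is a rational multiple of $(2\pi i)^{d-4\ell}\int_\Gamma\Omega$ for some cycle $\Gamma$.
\end{corollary}

\begin{proof}
By (\ref{eq:leray}), we need only replace $\gamma$ by a rational cycle in $S^0_z$. Fix $z$ and identify $H_d(S_z,\QQ)$ with $H=H^d(S_z,\QQ)$. The image of $H_d(S_z^0,\QQ)$ is $J^\perp$, where $J$ is the kernel of the restriction $H\to H^d(S_z^0,\QQ)$. This kernel is a Hodge substructure with no components of type $(d,0)$ or $(0,d)$; see \cite{Gro}. A Hodge substructure complementary to $J^\perp$ is dual to $J$, so it has no such components either. It therefore pairs to zero with $\eta$. Hence some class in $J^\perp$ has the same period as $\gamma$. Now let $z$ vary in a small ball over which $S^0_z$ is topologically trivial. There are only countably many rational classes. By Baire's theorem, one of them works on the whole ball.
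\end{proof}

We close with what these results mean for the program in \cite{HMPS1,HMPS2}. The conjectures on reality, positivity and cluster factorization in \cite{HMPS2} concern the Landau map on a single irreducible component of $V_G$. They are not contradicted here. Our cuts enter the intersections of components, through Lemma \ref{lem:soft} and through the windows that factor in Table \ref{table:swap}. Corollary \ref{cor:landau} shows that positivity and cluster structure do not extend from the components to the full Landau variety. On the other hand, the integrand of planar $\mathcal N=4$ super Yang-Mills theory has only finitely many leading singularities for each $n$, composite ones included \cite{ABCGPT}. By Theorem \ref{thm:main}, this cannot follow from planarity and dual conformal symmetry. It is a property of the numerators of that theory.

Our diagrams are large, and our cycles are chosen for the purpose. We do not know which of the singularities in Corollary \ref{cor:landau} are reached by analytic continuation from the physical contour, or which of them persist in dimensional regularization.

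\end{document}
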